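\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}

\title{Berry--Esseen Estimates for Mixtures\\ of Classical and Free Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

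\begin{abstract}
We study sums of random variables indexed by the vertices of a graph, where adjacent variables are classically independent and non-adjacent ones are free. We estimate the Kolmogorov distance between such a sum and the corresponding sum of semicircular variables. If the graph has clique number $\kappa$ and the summands have moments of some order $p>3$, the distance is at most $C_p\kappa^{3/2}$ times Berry's moment ratio. In the identically distributed case this is the rate $n^{-1/2}$, which is optimal on every graph of bounded clique number. We also prove a Lyapunov central limit theorem with an explicit rate that is uniform over all graphs, and the rate $n^{-1/2}(\log n)^{5/2}$ in the $q$-Gaussian central limit theorem. The bound by the Lyapunov fraction, which holds both in classical and in free probability, is shown to be false for their mixtures. The main tools are a variance identity for operator-valued subordination functions and a Cameron--Martin type formula on the Fock space of the graph.
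\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\Gamma$ be a simple graph on $\{1,\dots,n\}$. We write $i\sim j$ when $i$ and $j$ are adjacent, and $\kappa$ for the largest size of a clique. A word $j_1\cdots j_k$ in the vertices is \emph{reduced} if any two occurrences of a letter $j$ are separated by a letter that is neither equal nor adjacent to $j$. Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Subalgebras $\cA_1,\dots,\cA_n$ are \emph{$\Gamma$-independent} if $\cA_i$ and $\cA_j$ commute for $i\sim j$, and
\[
 \tau(a_1\cdots a_k)=0
 \quad\text{whenever $j_1\cdots j_k$ is reduced, $a_l\in\cA_{j_l}$ and $\tau(a_l)=0$.}
\]
This notion is also called $\Lambda$-freeness or $\varepsilon$-independence \cite{Ml,SW,CF}. The complete graph gives classical independence, and the graph without edges gives freeness.

Let $\mu_1,\dots,\mu_n$ be probability measures on $\R$ with mean zero and variances $\sigma_j^2\in(0,\infty)$. For $p>2$ put
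\begin{gather*}
 \beta_p(\mu):=\int_\R|u|^p\,\mu(du),\qquad B_n^2:=\sum_{j=1}^n\sigma_j^2,\\
 L_p:=\frac1{B_n^p}\sum_{j=1}^n\beta_p(\mu_j),\qquad
 \Lambda_p:=\frac1{B_n}\max_j\left(\frac{\beta_p(\mu_j)}{\sigma_j^2}\right)^{1/(p-2)}.
\end{gather*}
Take self-adjoint variables $x_j$ with laws $\mu_j$, affiliated with $\Gamma$-independent algebras. Let $\mu^\Gamma$ be the law of $(x_1+\dots+x_n)/B_n$. Let $\nu^\Gamma$ be the law obtained in the same way after each $\mu_j$ is replaced by the centered semicircle law $\nu_j$ of variance $\sigma_j^2$. The Kolmogorov distance is $\Delta(\mu,\nu):=\sup_x|F_\mu(x)-F_\nu(x)|$, where $F_\mu(x):=\mu((-\infty,x])$.

For classically independent summands, Berry \cite{Be} bounded the error in the central limit theorem by $C\Lambda_3$, and Esseen \cite{Es} by $CL_3$. For free summands, $\nu^\Gamma$ is the standard semicircle law. After the work of Kargin \cite{Ka}, Chistyakov--G\"otze \cite{CG} and Neufeld \cite{Ne}, Maejima--Sakuma \cite{MS} recently proved $\Delta(\mu^\Gamma,\nu^\Gamma)\le CL_{2+\delta}$ in this case, for $0<\delta\le1$. Thus the same estimate holds for the two extreme graphs.

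For the graphs in between, a central limit theorem is known. M{\l}otkowski \cite{Ml} obtained $q$-Gaussian limits. C\'ebron--Santos--Youssef \cite{CSY} attached a law to every graphon and proved convergence to it along any convergent sequence of graphs. For equal variances, $\nu^\Gamma$ is their law for the graphon of $\Gamma$, so it is the natural approximating law. These results are proved by the method of moments, and we know of no rate in the Kolmogorov distance for general $\Gamma$. Neither the characteristic function nor the $R$-transform linearizes the sum, and $\nu^\Gamma$ has no explicit form.

Our main result is the following Berry--Esseen theorem. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be any graph, with clique number $\kappa$. If $3<p\le4$, then
\begin{equation}\label{eq:main}
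 \Delta(\mu^\Gamma,\nu^\Gamma)\le\frac{C}{p-3}\,\kappa^{3/2}\Lambda_p .
\end{equation}
If only third moments are finite, then
\begin{equation}\label{eq:main3}
 \Delta(\mu^\Gamma,\nu^\Gamma)\le C\kappa^{3/2}\Lambda_3\log(2+1/\Lambda_3).
\end{equation}
\end{theorem}

For identically distributed summands, $\Lambda_p$ is a constant multiple of $n^{-1/2}$. The graph enters only through $\kappa$, so its degrees and its chromatic number may be arbitrarily large. Our second result has no dependence on the graph at all.

\begin{theorem}\label{thm:all}
For every graph $\Gamma$ and every $0<\delta\le1$,
\[
 \Delta(\mu^\Gamma,\nu^\Gamma)\le C\,L_{2+\delta}^{1/(2+\delta)}\log(2+1/L_{2+\delta}).
\]
\end{theorem}

For random graphs we obtain a rate of convergence to an explicit limit. Let $\gamma_q$ be the $q$-Gaussian law \cite{BKS}.

\begin{theorem}\label{thm:q}
Fix $0<q<1$, and let $\Gamma$ contain each edge independently with probability $q$. There is a constant $C_q$ such that the following holds with probability tending to one as $n\to\infty$. Whenever $\mu_1=\dots=\mu_n=\mu$ has variance one,
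\[
 \Delta(\mu^\Gamma,\gamma_q)\le C_q\,\beta_3(\mu)\,\frac{(\log n)^{5/2}}{\sqrt n}.
\]
\end{theorem}

The next proposition shows that the order in \eqref{eq:main} is optimal. It also explains why Theorem~\ref{thm:main} has Berry's form and not Esseen's.

\begin{proposition}\label{prop:sharp}
\textup{(i)} Let $\mu_1=\dots=\mu_n=\mu$ have variance one, third moment $m_3$, and support in $[-T,T]$, where $T\ge2$. For every graph with $n\ge\kappa T^2$,
\[
 \Delta(\mu^\Gamma,\nu^\Gamma)\ge\frac{|m_3|}{54\,\kappa^{3/2}\sqrt n}.
\]
\textup{(ii)} There are examples with $\kappa=2$ and $L_3\to0$ for which $\Delta(\mu^\Gamma,\nu^\Gamma)\ge cL_3^{1/2}$.
\end{proposition}

Three questions remain open. We do not know whether the factor $\kappa^{3/2}$ can be removed, nor whether the logarithm in \eqref{eq:main3} is needed. In particular, Theorem~\ref{thm:main} does not contain the theorems of \cite{Es,MS} for the two extreme graphs. Also, the best exponent of $L_3$ in Theorem~\ref{thm:all} is only shown to lie between $1/3$ and $1/2$.

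The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prelim}--\ref{sec:proof-main}. We deform each $\mu_j$ into $\nu_j$, in the spirit of Lindeberg's method; see Banna--Mai \cite{BM} for that method in the operator-valued setting. The error at the vertex $j$ is cubic in the inverse of an operator-valued subordination function. A direct estimate at distance $y$ from the real axis loses a factor $y^{-2}$. The key step is to estimate all vertices together. Expand the resolvent in reduced words. We show that the cubic quantity at $j$ is controlled by the squared norm of the part of the resolvent that begins with the letter $j$. A word can begin with at most $\kappa$ different letters, so the sum over $j$ is bounded with no loss in $y$.

Section~\ref{sec:CM} bounds the Cauchy transform of $\nu^\Gamma$ uniformly in $\Gamma$. The remaining statements are proved in Sections~\ref{sec:all}--\ref{sec:sharp}.

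\section{Preliminaries}\label{sec:prelim}

\subsection{Graph products}

We use the following facts from \cite{CF}. Any tracial von Neumann algebras have $\Gamma$-independent copies. Assume that $\cA_1,\dots,\cA_n$ generate $\cM$. Identify words that differ by interchanges of consecutive letters $i\sim j$. Then
\[
 L^2(\cM)=\bigoplus_{\bv\text{ reduced}}\mathcal H_\bv ,
\]
where $\mathcal H_{j_1\cdots j_k}$ is the closed span of the products $a_1\cdots a_k$ of centered elements $a_l\in\cA_{j_l}$. For a vertex $j$, define the von Neumann algebras
\[
 \cB_j:=\bigvee_{i\sim j}\cA_i,\qquad \cM_j:=\bigvee_{i\ne j}\cA_i,\qquad
 \cN_j:=\cB_j\vee\cA_j\cong\cB_j\,\overline\otimes\,\cA_j .
\]
The algebras $\cM_j$ and $\cN_j$ are free with amalgamation over $\cB_j$. Let $E_j$ and $E_{\cN_j}$ be the trace-preserving conditional expectations onto $\cB_j$ and $\cN_j$. Put $\cM_j^\circ:=\cM_j\cap\ker E_j$ and $\cN_j^\circ:=\cN_j\cap\ker E_j$.

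A letter $j$ is \emph{initial} in $\bv$ if some representative of $\bv$ begins with $j$. Let $Q_j$ be the projection onto the sum of those $\mathcal H_\bv$ in which $j$ is initial. Distinct initial letters of a word are adjacent. Hence
\begin{equation}\label{eq:clique}
 \sum_{j=1}^nQ_j\le\kappa .
\end{equation}
For the role of the clique number in norm estimates, see \cite{CM,STY}.

We need a second description of $Q_j$. Write a reduced word as $\bu_0\,j\,\bu_1\,j\cdots j\,\bu_m$, where no $\bu_l$ contains $j$. A product of centered elements along $\bu_l$ lies in $\cB_j$ if all letters of $\bu_l$ are adjacent to $j$, and in $\cM_j^\circ$ otherwise. The second case occurs for $0<l<m$. So a product along the whole word either lies in $\cB_j$ or is an alternating product of elements of $\cM_j^\circ$ and $\cN_j^\circ$. It begins in $\cN_j^\circ$ exactly when $j$ is initial.

By freeness, the range of $Q_j$ is therefore the closed span of the alternating products that begin in $\cN_j^\circ$. Its kernel is the closed span of $\cB_j$ and of the alternating products that begin in $\cM_j^\circ$. Consequently,
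\begin{equation}\label{eq:Q}
 Q_j(a\eta)=(a-E_ja)\eta,\qquad a\in\cN_j,\quad \eta\in\ker Q_j .
\end{equation}

\subsection{Subordination and the Brown measure}

Let $x,W\in\cM$ be self-adjoint and free over a subalgebra $\cB$ with conditional expectation $E$. By \cite[Theorem~2.2]{BMS}, there are analytic functions $\omega,\omega'\colon\Cp\to\cB$ with $\im\omega(z),\im\omega'(z)\ge\im z$ such that
\begin{equation}\label{eq:sub}
 G:=E(z-x-W)^{-1}=E(\omega-x)^{-1}=E(\omega'-W)^{-1},\qquad \omega+\omega'=z+G^{-1}.
\end{equation}

By Brown \cite{Br}, every $V\in\cM$ has a probability measure $m_V$ on its spectrum such that
\begin{equation}\label{eq:brown}
 \tau(g(V))=\int g\,dm_V,\qquad \int|\lambda|^p\,m_V(d\lambda)\le\|V\|_p^p:=\tau(|V|^p)
\end{equation}
for all $g$ holomorphic near the spectrum and all $p>0$.

\subsection{A smoothing inequality}

For a probability measure $\mu$ and $z\in\Cp$, put
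\[
 G_\mu(z):=\int\frac{\mu(du)}{z-u},\qquad \rho_\mu(z):=-\im G_\mu(z),\qquad
 \Theta_\mu(z):=\frac1\pi\int\im\log(z-u)\,\mu(du).
\]
Logarithms are always principal. The following is a standard form of Esseen's smoothing argument.

\begin{lemma}\label{lem:smooth}
For probability measures $\mu,\nu$ and $y>0$,
\[
 \Delta(\mu,\nu)\le2\sup_{\im z=y}|\Theta_\mu(z)-\Theta_\nu(z)|+20\,y\sup_{\im z=y}\rho_\nu(z).
\]
\end{lemma}

\begin{proof}
Let $D:=F_\mu-F_\nu$, and let $\xi$ be a standard Cauchy variable. Then
$(\Theta_\nu-\Theta_\mu)(x+iy)=\mathbb E\,D(x-y\xi)$, and $\pi_0:=\mathbb P(|\xi|\le3)\ge3/4$. Every closed interval of length $6y$ has $\nu$-measure at most $b:=10y\sup_x\rho_\nu(x+iy)$.

If $D(x_0)\ge0$, then $D\ge D(x_0)-b$ on $[x_0,x_0+6y]$. If $D(x_0)<0$, then $D\le D(x_0)+b$ on $[x_0-6y,x_0]$. At the midpoint $x$ of the relevant interval,
\[
 |\mathbb E\,D(x-y\xi)|\ge\pi_0(|D(x_0)|-b)-(1-\pi_0)\Delta(\mu,\nu).
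\]
The supremum of the right side over $x_0$ is at least $\Delta(\mu,\nu)/2-b$.
\end{proof}

\section{A variance identity for the resolvent}\label{sec:var}

In this section, $x_j\in\cA_j$ are bounded self-adjoint variables with laws $\mu_j$, mean zero and variances $\sigma_j^2$. For $z\in\Cp$, put
\[
 X:=\sum_jx_j,\qquad y:=\im z,\qquad R:=(z-X)^{-1},\qquad \rho:=-\im\tau(R).
\]
Let $\omega_j=\omega_j(z)\in\cB_j$ be the function $\omega$ in \eqref{eq:sub} for $x=x_j$ and $W=X-x_j$.

The second formula in the next lemma is due to Biane and Voiculescu \cite{Bi,Vo}. The factorization in its proof is a known device for resolvents of free sums; see Lehner \cite{Le}.

\begin{lemma}\label{lem:sub}
The element $\eta_j:=(\omega_j-x_j)R$ satisfies $Q_j\eta_j=0$. Moreover,
\begin{equation}\label{eq:cond}
 E_{\cN_j}R=(\omega_j-x_j)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:sub}, set
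\[
 a:=(\omega-x)^{-1}G^{-1}-1\in\cN_j^\circ,\qquad b:=(\omega'-W)^{-1}G^{-1}-1\in\cM_j^\circ .
\]
We have $1+a=k\,(E_jk)^{-1}$ with $k=(1-\omega^{-1}x)^{-1}$, and $\|\omega^{-1}\|\le1/y$. Thus $\|a\|<1$ for large $y$, and likewise $\|b\|<1$. By \eqref{eq:sub},
\[
 G\,(z-X)=(1+a)^{-1}+(1+b)^{-1}-1=(1+b)^{-1}(1-ba)(1+a)^{-1}.
\]
Since $(\omega-x)(1+a)=G^{-1}$, it follows for large $y$ that
\[
 \eta_j=G^{-1}(1-ba)^{-1}(1+b)G=1+G^{-1}(b+ba+bab+\cdots)G .
\]
Each term after the first is an alternating product beginning in $\cM_j^\circ$. Hence $Q_j\eta_j=0$ and $E_{\cN_j}\eta_j=1$. Both identities extend to $\Cp$ by analyticity, and the second one is \eqref{eq:cond}.
\end{proof}

\begin{proposition}[Variance identity]\label{prop:var}
For every $j$,
\begin{equation}\label{eq:var}
 y\|Q_jR\|_2^2=\frac12\iint(u-u')^2\,
 \bigl\|(\omega_j-u)^{-1}(\omega_j-u')^{-1}(\im\omega_j)^{1/2}\bigr\|_2^2\,\mu_j(du)\mu_j(du').
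\end{equation}
The sum of these quantities over $j$ is at most $\kappa\rho$.
\end{proposition}

\begin{proof}
Write $\omega=\omega_j$ and $x=x_j$, and put $D:=(\omega-x)^{-1}-E_j(\omega-x)^{-1}$. By Lemma~\ref{lem:sub} and \eqref{eq:Q}, we have $Q_jR=D\eta_j$. From $yRR^*=-\im R$ and \eqref{eq:cond},
\[
 y\,E_{\cN_j}(\eta_j\eta_j^*)=-(\omega-x)\,\im\bigl[(\omega-x)^{-1}\bigr]\,(\omega-x)^*=\im\omega .
\]
Therefore
\[
 y\|Q_jR\|_2^2=y\,\tau(D^*D\,\eta_j\eta_j^*)=\|D(\im\omega)^{1/2}\|_2^2 .
\]
Because $\cN_j=\cB_j\,\overline\otimes\,\cA_j$, this is the variance under $\mu_j$ of the $L^2(\cB_j)$-valued function $u\mapsto(\omega-u)^{-1}(\im\omega)^{1/2}$. Write the variance as half the mean square difference of two independent copies. The resolvent identity then gives \eqref{eq:var}. The last assertion follows from \eqref{eq:clique} and $y\|R\|_2^2=\rho$.
\end{proof}

We now define
\[
 V_j:=\omega_j^{-1},\qquad h_j:=-\im V_j=V_j(\im\omega_j)V_j^*,\qquad f_j:=\tau(V_jh_jV_j^*).
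\]
Then $\|V_j\|\le1/y$ and $yV_jV_j^*\le h_j$. Write $V_j=g_j-ih_j$ with $g_j$ self-adjoint. Traciality gives
\[
 f_j=\tau(V_j^*h_jV_j)=\tau(g_j^2h_j)+\tau(h_j^3),\qquad
 \im\tau(V_j^3)=\tau(h_j^3)-3\tau(g_j^2h_j).
\]
In particular,
\begin{equation}\label{eq:f}
 |\im\tau(V_j^3)|\le3f_j,\qquad \tau(h_j)^3\le f_j .
\end{equation}

\begin{lemma}\label{lem:harnack}
If $\sigma_j\le y/4$, then $\rho/2\le\tau(h_j)\le2\rho$.
\end{lemma}

\begin{proof}
Put $\phi(u):=\|(\omega_j-u)^{-1}(\im\omega_j)^{1/2}\|_2^2$. Then $\phi(0)=\tau(h_j)$, and $\rho=\int\phi\,d\mu_j$ by \eqref{eq:cond}. The identities
\begin{equation}\label{eq:shift}
 V_j=(1-uV_j)(\omega_j-u)^{-1},\qquad (\omega_j-u)^{-1}=\bigl(1+u(\omega_j-u)^{-1}\bigr)V_j
\end{equation}
show that $\phi(u)/\phi(0)$ lies between $(1+|u|/y)^{-2}$ and $(1+|u|/y)^2$. The $\mu_j$-integral of the upper bound is at most $25/16$. By Jensen's inequality, that of the lower bound is at least $16/25$.
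\end{proof}

\begin{proposition}[Estimates summed over the vertices]\label{prop:sum}
Assume that $\sum_j\sigma_j^2=1$ and that $\beta_3(\mu_j)\le y\sigma_j^2/4$ for all $j$. Then
\begin{equation}\label{eq:sum-f}
 \rho\le16\sqrt\kappa,\qquad \sum_j\sigma_j^2f_j\le512\,\kappa^{3/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sum-p}
 \sum_j\sigma_j^2\|V_j\|_p^p\le
 \begin{cases}
 C\kappa^{3/2}y^{3-p}/(p-3),&3<p\le4,\\
 C\kappa^{3/2}\log(2+1/y),&p=3.
 \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The assumption implies $\sigma_j\le y/4$. For $I:=[-y,y]$, we have
\[
 \mu_j(I)\ge\frac{15}{16},\qquad \int_Iu^2\,d\mu_j\ge\frac34\sigma_j^2,\qquad
 \Bigl|\int_Iu\,d\mu_j\Bigr|\le\frac{\sigma_j^2}y\le\frac{\sigma_j}4 .
\]
Hence $\frac12\iint_{I^2}(u-u')^2\,d\mu_j\,d\mu_j\ge\sigma_j^2/2$. For $u,u'\in I$, the first identity in \eqref{eq:shift} gives
\[
 f_j=\|V_j^2(\im\omega_j)^{1/2}\|_2^2
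 \le16\,\|(\omega_j-u)^{-1}(\omega_j-u')^{-1}(\im\omega_j)^{1/2}\|_2^2 .
\]
Proposition~\ref{prop:var}, Lemma~\ref{lem:harnack} and \eqref{eq:f} now yield
\[
 (\rho/2)^3\le\sum_j\sigma_j^2f_j\le32\kappa\rho .
\]
This proves \eqref{eq:sum-f}.

For \eqref{eq:sum-p}, move along the ray $z_v:=\re z+iv$, $v\ge y$. The assumption, and hence \eqref{eq:sum-f}, holds at each $z_v$. Omit the index $j$. For a nonzero vector $\xi\in L^2(\cM)$, the function $-\langle V(\cdot)\xi,\xi\rangle$ maps $\Cp$ into itself. By the Schwarz--Pick lemma,
$|\langle V'\xi,\xi\rangle|\le\langle h\xi,\xi\rangle/v$ at $z_v$. Thus $V'=v^{-1}h^{1/2}Th^{1/2}$, where $T$ has numerical radius at most one, so that $\|T\|\le2$. For $3\le p\le4$, it follows that
\begin{align*}
 \Bigl|\frac d{dv}\|V(z_v)\|_p^p\Bigr|
 &\le p\,\bigl|\tau(|V|^{p-2}V^*V')\bigr|\\
 &\le\frac{2p}v\,\bigl\|h^{1/2}|V|^{p-2}\bigr\|_2\,\|V^*h^{1/2}\|_2
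 \le8\,v^{2-p}f(z_v).
\end{align*}
In the last step we used $\|V\|\le1/v$ and $\|h^{1/2}|V|\|_2^2=\|V^*h^{1/2}\|_2^2=f$. Therefore, for $Y\ge y$,
\[
 \sum_j\sigma_j^2\|V_j(z)\|_p^p\le Y^{-p}+C\kappa^{3/2}\int_y^Yv^{2-p}\,dv .
\]
Let $Y\to\infty$ if $p>3$, and take $Y=\max(1,y)$ if $p=3$.
\end{proof}

\section{Interpolation of the vertex distributions}\label{sec:interp}

Assume that the $\mu_j$ are compactly supported and that $B_n=1$. For $0\le t\le1$, set
\[
 \mu_{j,t}:=(1-t)\mu_j+t\nu_j .
\]
This law has mean zero and variance $\sigma_j^2$. The fourth moment of $\nu_j$ is $2\sigma_j^4$, so
\begin{equation}\label{eq:mom}
 \beta_p(\nu_j)\le2\beta_p(\mu_j),\qquad \beta_p(\mu_{j,t})\le2\beta_p(\mu_j)\qquad(2\le p\le4).
\end{equation}
Let $\mu^\Gamma_t$ be the law of the $\Gamma$-independent sum of variables with laws $\mu_{j,t}$. Then $\mu_0^\Gamma=\mu^\Gamma$ and $\mu_1^\Gamma=\nu^\Gamma$.

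We realize all these sums in one algebra. Let $\cA_j=L^\infty(\mu_j\otimes\nu_j\otimes\mathrm{Leb}_{[0,1]})$, with coordinates $(u,u',r)$, and put
\[
 x_{j,t}:=u\,\ind_{\{r>t\}}+u'\,\ind_{\{r\le t\}},\qquad X_t:=\sum_jx_{j,t}.
\]
Let $\omega_{j,t}$, $V_{j,t}$, $h_{j,t}$ and $f_{j,t}$ be the quantities of Section~\ref{sec:var} for $X_t$.

\begin{lemma}\label{lem:deriv}
For fixed $z\in\Cp$, the function $\Phi(t):=\tau\log(z-X_t)$ is Lipschitz. Its right derivative at $t\in[0,1)$ is
\[
 \Phi'(t)=\sum_j\int\tau\log(\omega_{j,t}-u)\,(\nu_j-\mu_j)(du).
\]
\end{lemma}

\begin{proof}
For $0<s\le1-t$ and $\theta\in[0,1]$, put $\widetilde X:=(1-\theta)X_t+\theta X_{t+s}$. This is again a $\Gamma$-independent sum; let $\widetilde\omega_j$ be its subordination functions. We have $x_{j,t+s}-x_{j,t}=(u'-u)\ind_{\{t<r\le t+s\}}$. Hence, by \eqref{eq:cond},
\begin{align*}
 \frac{\Phi(t+s)-\Phi(t)}s
 &=-\frac1s\int_0^1\tau\bigl((z-\widetilde X)^{-1}(X_{t+s}-X_t)\bigr)\,d\theta\\
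 &=-\sum_j\int_0^1\!\!\iint(u'-u)\,
 \tau\bigl((\widetilde\omega_j-u-\theta(u'-u))^{-1}\bigr)\,\mu_j(du)\nu_j(du')\,d\theta .
\end{align*}
The resolvents have norm at most $1/y$, so $\Phi$ is Lipschitz.

As $s\to0$, the summands of $\widetilde X$ converge in $L^2$ to those of $X_t$, with bounded operator norms. For any sum as in Section~\ref{sec:var}, applying $E_j$ to $E_{\cN_j}\eta_j=1$ gives
\[
 \omega_j=\bigl(1+E_j(x_jR)\bigr)(E_jR)^{-1}.
\]
Here $\|(E_jR)^{-1}\|\le(|z|+\|X\|)^2/y$, because $-\im R\ge y(|z|+\|X\|)^{-2}$. It follows that $\widetilde\omega_j\to\omega_{j,t}$ in $L^2$. By dominated convergence, we may replace $\widetilde\omega_j$ by $\omega_{j,t}$ in the limit. Integration in $\theta$ gives the stated formula.
\end{proof}

\begin{proposition}\label{prop:error}
For every $z\in\Cp$ and $0\le t<1$,
\begin{align}
 |\im\Phi'(t)|&\le C\sum_j\beta_p(\mu_j)\|V_{j,t}\|_p^p,&&2<p\le3,\label{eq:err-low}\\
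 |\im\Phi'(t)|&\le\sum_j\beta_3(\mu_j)f_{j,t}+C\sum_j\beta_p(\mu_j)\|V_{j,t}\|_p^p,&&3\le p\le4.\label{eq:err-high}
\end{align}
\end{proposition}

\begin{proof}
The spectrum of $V=V_{j,t}$ lies in the open lower half-plane. For $\lambda$ in that half-plane and $u\in\R$, we have
$\log(\lambda^{-1}-u)-\log\lambda^{-1}=\log(1-u\lambda)$. So \eqref{eq:brown} gives
\[
 \tau\log(\omega_{j,t}-u)-\tau\log\omega_{j,t}=\int\log(1-u\lambda)\,m_V(d\lambda).
\]
For $k\in\{2,3\}$, $k\le p\le k+1$ and $w\notin[1,\infty)$,
\[
 \Bigl|\im\Bigl(\log(1-w)+\sum_{l=1}^k\frac{w^l}l\Bigr)\Bigr|\le C|w|^p .
\]
Indeed, use the power series for $|w|\le1/2$, and $|\im\log(1-w)|\le\pi$ otherwise.

Apply this with $w=u\lambda$ in Lemma~\ref{lem:deriv}. The measure $\nu_j-\mu_j$ annihilates polynomials of degree at most two. By \eqref{eq:brown} and \eqref{eq:mom}, the remainder contributes at most $C\beta_p(\mu_j)\|V\|_p^p$. When $k=3$, there is also the cubic term
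$\frac13\im\tau(V^3)\int u^3\,d\mu_j$. By \eqref{eq:f}, its absolute value is at most $\beta_3(\mu_j)f_{j,t}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We may assume that $B_n=1$ and that the relevant moments are finite. We may also assume that the $\mu_j$ are compactly supported. To see this, truncate each $x_j$, center it, and rescale it to variance $\sigma_j^2$. As the truncation level tends to infinity, these variables converge to $x_j$ in $L^p$, and $\nu^\Gamma$ does not change. The sums converge in $L^2$, so their laws converge weakly. Finally, $\Delta(\cdot,\nu^\Gamma)$ is lower semicontinuous under weak convergence.

Let $3\le p\le4$ and $\Lambda:=\Lambda_p$. By definition, and by H\"older's inequality for the probability measure $\sigma_j^{-2}u^2\mu_j(du)$,
\[
 \beta_p(\mu_j)\le\Lambda^{p-2}\sigma_j^2,\qquad \beta_3(\mu_j)\le\Lambda\sigma_j^2 .
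\]
Choose $y:=8\Lambda$. By \eqref{eq:mom}, Proposition~\ref{prop:sum} applies to every $X_t$ on the line $\im z=y$. If $p>3$, then \eqref{eq:err-high} gives
\[
 |\im\Phi'(t)|\le\Lambda\sum_j\sigma_j^2f_{j,t}+C\Lambda^{p-2}\sum_j\sigma_j^2\|V_{j,t}\|_p^p
 \le\frac C{p-3}\,\kappa^{3/2}\Lambda .
\]
If $p=3$, the same computation gives the bound $C\kappa^{3/2}\Lambda\log(2+1/\Lambda)$.

Since $\im\Phi(t)=\pi\Theta_{\mu_t^\Gamma}(z)$, integration in $t$ gives the same bounds for $|\Theta_{\mu^\Gamma}(z)-\Theta_{\nu^\Gamma}(z)|$. Moreover, $\rho_{\nu^\Gamma}(z)\le16\sqrt\kappa$ by \eqref{eq:sum-f} at $t=1$. Lemma~\ref{lem:smooth} now proves \eqref{eq:main} and \eqref{eq:main3}.\qed

\begin{remark}
The standard generators of a right-angled Coxeter group or Artin group generate $\Gamma$-independent algebras for the canonical trace. Thus, the spectral measure of the normalized adjacency operator of the Cayley graph is within $C\kappa^{3/2}n^{-1/2}$ of $\nu^\Gamma$.
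\end{remark}

\section{A bound on the Cauchy transform for arbitrary graphs}\label{sec:CM}

Assume that $B_n=1$. Let $\cT$ be the monoid generated by the vertices, with the relations $ij=ji$ for $i\sim j$. It is cancellative. We regard $\cT$ as an orthonormal basis of $\ell^2(\cT)$ and write $\Omega$ for the empty word. The isometries $\ell_j\bv:=j\bv$ satisfy
\begin{equation}\label{eq:comm}
 \ell_i^*\ell_j=\delta_{ij}+\ind_{\{i\sim j\}}\,\ell_j\ell_i^*,\qquad \sum_j\ell_j\ell_j^*\le\kappa .
\end{equation}
In the state given by $\Omega$, the operators $\ell_j+\ell_j^*$ are $\Gamma$-independent standard semicircular variables; see \cite[Section~2]{CM}. Hence $\nu^\Gamma$ is the spectral measure at $\Omega$ of
\[
 S:=\sum_j\sigma_j(\ell_j+\ell_j^*).
\]
Let $P_j$ be the projection onto the span of the words all of whose letters are adjacent to $j$, and put $K:=\sum_j\sigma_j^2P_j$. Then $0\le K\le1$ and $K\Omega=\Omega$. For $\bu=j_1\cdots j_k$, write $|\bu|:=k$ and $\sigma_\bu:=\sigma_{j_1}\cdots\sigma_{j_k}$. Define
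\[
 e_\zeta:=\sum_{\bu\in\cT}\zeta^{|\bu|}\sigma_\bu\,\bu,\qquad |\zeta|<1 .
\]
Since $\sum_{|\bu|=k}\sigma_\bu^2\le1$, we have $\|e_\zeta\|^2\le(1-|\zeta|^2)^{-1}$.

The next lemma is an analogue of the Cameron--Martin formula. The operator $\zeta K$ plays the role of a shift by $\zeta$.

\begin{lemma}\label{lem:CM}
If $z\in\Cp$, $|\zeta|<1$ and $\im\zeta<\im z$, then
\[
 \langle(z-S)^{-1}e_\zeta,\Omega\rangle=\langle(z-S-\zeta K)^{-1}\Omega,\Omega\rangle .
\]
\end{lemma}

\begin{proof}
Both sides are analytic in $\zeta$ on this convex set, so we may assume that $|\zeta|\sum_j\sigma_j<1$. Then
\[
 U\bv:=\sum_{\bu\in\cT}\zeta^{|\bu|}\sigma_\bu\,\bv\bu
\]
defines a bounded operator. It commutes with each $\ell_j$, and $U\Omega=e_\zeta$, $U^*\Omega=\Omega$.

The letter $j$ is initial in $\bv\bu$ in exactly two cases, which exclude each other. In the first, $j$ is initial in $\bv$. In the second, $P_j\bv=\bv$ and $\bu=j\bu'$; then $\ell_j^*(\bv\bu)=\bv\bu'$ and $\sigma_\bu=\sigma_j\sigma_{\bu'}$. Summing over $\bu$, we get
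\[
 \ell_j^*U=U(\ell_j^*+\zeta\sigma_jP_j).
\]
Therefore $SU=U(S+\zeta K)$, and $(z-S)^{-1}U=U(z-S-\zeta K)^{-1}$. Take the matrix element at $\Omega$.
\end{proof}

We deduce an estimate of Wegner type \cite{We}.

\begin{proposition}\label{prop:wegner}
For every graph $\Gamma$ and every $z\in\Cp$,
\[
 |G_{\nu^\Gamma}(z)|\le C\log(2+1/\im z).
\]
\end{proposition}

\begin{proof}
Let $y=\im z$, and consider $F(\zeta):=\langle(z-S)^{-1}e_\zeta,\Omega\rangle$ on the unit disk. Expand it as $F(\zeta)=\sum_kc_k(\zeta+i/4)^k$. On the circle $|\zeta+i/4|=1/2$, we have $|\zeta|\le3/4$ and hence $|F|\le2/y$. Cauchy's estimate gives $|c_k|\le2^{k+1}/y$.

For a second bound, put $R_0:=(z-S+iK/4)^{-1}$. Lemma~\ref{lem:CM} and $K\Omega=\Omega$ give
\[
 c_k=\langle(R_0K)^kR_0\Omega,\Omega\rangle=\langle(K^{1/2}R_0K^{1/2})^{k+1}\Omega,\Omega\rangle .
\]
If $\phi=R_0K^{1/2}\xi$, then
\[
 \tfrac14\|K^{1/2}\phi\|^2\le\im\langle R_0^{-1}\phi,\phi\rangle\le\|\xi\|\,\|K^{1/2}\phi\| .
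\]
Thus $\|K^{1/2}R_0K^{1/2}\|\le4$, and $|c_k|\le4^{k+1}$. Combining the two bounds,
\[
 |G_{\nu^\Gamma}(z)|=|F(0)|\le\sum_{k\ge0}\min\bigl(4,\,2^{1-k}/y\bigr)\le C\log(2+1/y).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

As in Section~\ref{sec:proof-main}, assume that $B_n=1$ and that the $\mu_j$ are compactly supported. Put $p:=2+\delta$ and $L:=L_p$. Choose $y:=(C_2L)^{1/p}$, where the absolute constant $C_2\ge64$ is fixed below. Since $\sigma_j^p\le L$, we have $\sigma_j\le y/4$. Set
\[
 \Delta^*:=\sup_{0\le t\le1}\Delta(\mu_t^\Gamma,\nu^\Gamma),\qquad
 b:=\sup_{\im z=y}\rho_{\nu^\Gamma}(z).
\]
The function $u\mapsto y/((x-u)^2+y^2)$ has total variation $2/y$. Integration by parts therefore gives $\rho_{\mu_t^\Gamma}(z)\le b+2\Delta^*/y$ on the line $\im z=y$. On this line, Lemma~\ref{lem:harnack} yields
\[
 \|V_{j,t}\|_p^p\le y^{2-p}\|V_{j,t}\|_2^2\le y^{1-p}\tau(h_{j,t})\le2y^{1-p}(b+2\Delta^*/y).
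\]
Insert this in \eqref{eq:err-low}, integrate from $t$ to $1$, and apply Lemma~\ref{lem:smooth}. With an absolute constant $C_1$ that does not depend on $C_2$, we obtain
\[
 \Delta^*\le C_1Ly^{1-p}(b+2\Delta^*/y)+20yb=\frac{C_1}{C_2}(yb+2\Delta^*)+20yb .
\]
Take $C_2:=\max(64,4C_1)$. Then $\Delta^*\le41yb$. By Proposition~\ref{prop:wegner}, $b\le C\log(2+1/y)$, and the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:q}}\label{sec:q}

Write $[k]:=(1-q^k)/(1-q)$ and $[k]!:=[1]\cdots[k]$. Let $T_q$ be the Jacobi matrix on $\ell^2(\{0,1,\dots\})$ given by
\[
 T_q\epsilon_k=\sqrt{[k+1]}\,\epsilon_{k+1}+\sqrt{[k]}\,\epsilon_{k-1},
\]
where $(\epsilon_k)$ is the standard basis. Its spectral measure at $\epsilon_0$ is $\gamma_q$, and $\gamma_q$ has a bounded density \cite{BKS}. Let $A$ be the adjacency matrix of $\Gamma$, and let $J$ be the $n\times n$ matrix with all entries equal to one. The next lemma is deterministic.

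\begin{lemma}\label{lem:q}
Suppose that the variances are equal and that $\kappa\|A-qJ\|/n\le d$ for some $d\in(0,1]$. Then
\[
 \Delta(\nu^\Gamma,\gamma_q)\le C_q\,d\,\log^{3/2}(2+1/d).
\]
\end{lemma}

\begin{proof}
Put $Y:=n^{-1/2}\sum_j\ell_j$, so that $S=Y+Y^*$. By \eqref{eq:comm},
\[
 Y^*Y=1+qYY^*+\mathcal E,\qquad
 \mathcal E:=\frac1n\sum_{i,j}(A_{ij}-q)\ell_j\ell_i^*,\qquad \|\mathcal E\|\le d .
\]
It follows that $\|Y\|^2\le(1+d)/(1-q)$ and, by induction,
\[
 Y^*Y^k\Omega=[k]\,Y^{k-1}\Omega+\sum_{m=0}^{k-1}q^mY^m\mathcal E\,Y^{k-1-m}\Omega .
\]
Let $\theta:=(1+d)^{-1/2}$ and $\xi_k:=\theta^kY^k\Omega/\sqrt{[k]!}$. Since $[k]!\ge(1-q)^{-k}\prod_{m\ge1}(1-q^m)$, we have $\|\xi_k\|\le C_q$ and
\[
 Y\xi_k=\theta^{-1}\sqrt{[k+1]}\,\xi_{k+1},\qquad
 \bigl\|Y^*\xi_k-\theta\sqrt{[k]}\,\xi_{k-1}\bigr\|\le C_qd .
\]
The vectors $\xi_k$, $Y\xi_k$ and $Y^*\xi_k$ are combinations of words of lengths $k$, $k+1$ and $k-1$, respectively. Words of different lengths are orthogonal, and $|\theta^{\pm1}-1|\le d$. Hence $Z\epsilon_k:=\xi_k$ defines a bounded operator with
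\[
 Z\epsilon_0=\Omega,\qquad Z^*\Omega=\epsilon_0,\qquad \|SZ-ZT_q\|\le C_qd .
\]
For $\im z=v$, the resolvent identity gives
\begin{align*}
 |G_{\nu^\Gamma}(z)-G_{\gamma_q}(z)|
 &=\bigl|\langle(z-S)^{-1}(SZ-ZT_q)(z-T_q)^{-1}\epsilon_0,\Omega\rangle\bigr|\\
 &\le\frac{C_qd}v\sqrt{\rho_{\nu^\Gamma}(z)\rho_{\gamma_q}(z)} .
\end{align*}
For $v\le1$, the square root is at most $C_q\log^{1/2}(2+1/v)$ by Proposition~\ref{prop:wegner}. For $v\ge1$, it is at most $1/v$.

The difference $\Theta_{\nu^\Gamma}-\Theta_{\gamma_q}$ tends to zero as $v\to\infty$, and its $v$-derivative is bounded by $|G_{\nu^\Gamma}-G_{\gamma_q}|$. Integrate over $v\ge d$, and apply Lemma~\ref{lem:smooth} with $y=d$ and $\nu=\gamma_q$.
\end{proof}

Now let $\Gamma$ be random. The expected number of cliques of size $k$ is $\binom nkq^{k(k-1)/2}$, so $\kappa\le C_q\log n$ with probability tending to one. Also, $\|A-qJ\|\le C\sqrt n$ with probability tending to one, by F\"uredi--Koml\'os \cite{FK}. On these events, Lemma~\ref{lem:q} with $d=C_qn^{-1/2}\log n$ gives
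\[
 \Delta(\nu^\Gamma,\gamma_q)\le C_qn^{-1/2}(\log n)^{5/2}.
\]
Since $\Lambda_3=\beta_3(\mu)/\sqrt n$ and $\beta_3(\mu)\ge1$, \eqref{eq:main3} gives
\[
 \Delta(\mu^\Gamma,\nu^\Gamma)\le C_q\beta_3(\mu)\,n^{-1/2}(\log n)^{5/2}.
\]
Adding the two estimates proves Theorem~\ref{thm:q}.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

(i) Let $x_j$ be the normalized summands, so that $\sigma_j^2=1/n$ and $\|x_j\|\le T/\sqrt n$. By \eqref{eq:Q}, we have $(1-Q_j)x_j(1-Q_j)=0$ and $\|x_j(1-Q_j)\|\le\sigma_j$. For a unit vector $\xi\in L^2(\cM)$, \eqref{eq:clique} therefore gives
\[
 \Bigl|\sum_j\langle x_j\xi,\xi\rangle\Bigr|
 \le2\sum_j\sigma_j\|Q_j\xi\|+\frac T{\sqrt n}\sum_j\|Q_j\xi\|^2
 \le2\sqrt\kappa+\frac{\kappa T}{\sqrt n}\le3\sqrt\kappa .
\]
The same bound holds for semicircular summands, because $T\ge2$. So $\mu^\Gamma$ and $\nu^\Gamma$ are supported in $[-r,r]$, where $r=3\sqrt\kappa$. Mixed third moments of the $x_j$ vanish, so these two laws have third moments $m_3/\sqrt n$ and $0$. Integration by parts gives
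\[
 \frac{|m_3|}{\sqrt n}\le\int_{-r}^r3u^2\,|F_{\mu^\Gamma}(u)-F_{\nu^\Gamma}(u)|\,du
 \le54\,\kappa^{3/2}\Delta(\mu^\Gamma,\nu^\Gamma).
\]

(ii) Let $\Gamma$ be the star with $m$ leaves, and put $\sigma:=m^{-1/6}$. Each leaf carries a semicircular variable of variance $1/m$. The center carries a symmetric variable $\varepsilon$ with values $\pm\sigma$. Then $L_3\le C\sigma^3$.

The leaves are free, so their sum $s$ is a standard semicircular variable. It is classically independent of the variable at the center. Up to a common dilation, $\mu^\Gamma$ and $\nu^\Gamma$ are thus the laws of $s+\varepsilon$ and $s+\sigma s'$, where $s'$ is an independent copy of $s$. We have $s+\varepsilon\le2+\sigma$, whereas
\[
 \mathbb P(s+\sigma s'>2+\sigma)\ge\mathbb P(s'>3/2)\,\mathbb P(s>2-\sigma/2)\ge c\,\sigma^{3/2}.
\]
Hence $\Delta(\mu^\Gamma,\nu^\Gamma)\ge cL_3^{1/2}$, and $L_3\to0$ as $m\to\infty$.\qed

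\end{document}
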